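# The Approximability of Vector Multiple Knapsack in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the uniform $d$-dimensional vector multiple knapsack problem ($d$VMK), items have profits and $d$-dimensional weights, and a most profitable subset is to be packed into $m$ unit bins. Randomized rounding of the configuration-LP gives the ratio $1-1/e-\varepsilon$ for every fixed $d$. Cohen, Kulik and Shachnai improved this ratio for $d=2$ and left the case $d\ge3$ open. We show that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio achievable in polynomial time is
$$1-\frac1e+\Theta\left(\sqrt{\frac{\log d}{d}}\right).$$
The same expression gives the asymptotic integrality gap of the configuration-LP. The algorithm samples configurations in three phases, and tilts the last phase using a kernel found by semidefinite programming. The hardness proof encodes a product of covering instances with sets of size $k$ in only $O(k)$ dimensions.

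## 1 Introduction

Multiple knapsack and $d$-dimensional knapsack both have polynomial-time approximation schemes [5, 11]. Their common generalization, which models the placement of virtual machines on identical hosts, has none even for $d=2$, unless $\mathrm P=\mathrm{NP}$ [6]. This paper determines how well it can be approximated as the number of resources grows.

An instance of $d$VMK consists of a set $I$ of items, weights $w:I\to[0,1]^d$ written in binary, profits $p_i\ge0$, and a number $m$ of bins. A *configuration* is a set $S\subseteq I$ with $\sum_{i\in S}w(i)\le(1,\dots,1)$. A solution consists of $m$ configurations, and its profit is $p(S_1\cup\dots\cup S_m)$. The optimal profit is denoted by $\mathrm{OPT}$. The dimension $d$ is always a fixed constant. The ratio of a randomized algorithm refers to its expected profit.

The configuration-LP is
$$\text{(C-LP)}\qquad \max\sum_S x_S\,p(S)\quad\text{s.t.}\quad\sum_Sx_S\le m,\qquad\sum_{S\ni i}x_S\le1\ \ \forall i\in I,\qquad x\ge0 .$$
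Independent sampling from a near-optimal solution gives the ratio $1-1/e-\varepsilon$ [10]. We first show that this cannot be improved by much.

**Theorem 1.1.** *There is an absolute constant $c_1$ such that, for every $d\ge2$, $d$VMK has no randomized polynomial-time $\big(1-\frac1e+c_1\sqrt{\ln d/d}\big)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This holds even for unit profits.*

Our main result is an algorithm whose advantage over $1-1/e$ has the same order.

**Theorem 1.2.** *There is an absolute constant $c_2>0$ such that, for every $d\ge2$, $d$VMK has a randomized polynomial-time $\big(1-\frac1e+c_2\sqrt{\ln d/d}\big)$-approximation.*

The proofs also give an unconditional statement.

**Theorem 1.3.** *As $m\to\infty$, the worst-case ratio between $\mathrm{OPT}$ and the value of C-LP is $1-\frac1e+\Theta\big(\sqrt{\ln d/d}\big)$.*

Our constant $c_2$ is very small, so we do not improve the numerical ratio of [6] for $d=2$.

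### 1.1 Prior Work

Fleischer et al. [10] obtained the ratio $1-1/e-\varepsilon$ for a general class of assignment problems that includes $d$VMK. Cohen, Kulik and Shachnai [6] reached $1-\frac{\ln2}2-\varepsilon\approx0.653$ for $d=2$ by adapting the Round&Approx framework [2]. They observed that their method gains nothing for $d\ge3$, and suggested iterative randomized rounding [12] as a remedy. We know of no earlier published ratio above $1-1/e$ for any $d\ge3$, nor of a hardness result beyond the absence of a PTAS. For the one-dimensional generalized assignment problem, Feige and Vondrák [9] exceeded $1-1/e$ by a small constant.

Sandeep [17] proved $\Omega(\log d)$ hardness for vector bin packing by embedding set systems in vector packing. His embedding uses a number of dimensions polynomial in the set size and the element frequency, whereas Theorem 1.1 needs a number linear in the set size. The covering instances that we embed combine Feige's construction [7], the color symmetry used for the domatic number [8], and random sparsification in the spirit of Trevisan [20].

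Advantages of order $1/\sqrt{\text{degree}}$ over a random solution are known for cuts in triangle-free graphs [19] and for certain constraint satisfaction problems [3]. We borrow from these works the idea of letting one part of the solution react to the fluctuations of another, random, part.

### 1.2 Technical Overview

Suppose that every configuration has $k$ items of equal profit, and that part of the solution has been sampled. The uncovered fraction of a fresh configuration should then fluctuate by about $1/\sqrt k$. Choosing the best of $k^{\Omega(1)}$ candidates should therefore gain $\sqrt{\ln k/k}$. The difficulty is that the preferred configurations may overlap one another, which can cancel the gain.

We describe the preference by a *kernel*, that is, a symmetric matrix indexed by configurations. The gain is linear in the kernel. The loss is the same linear functional, evaluated at other kernels. Hence a large loss exhibits a kernel that gives a large gain by itself. This argument handles everything except collisions between nearly identical candidates, which we remove by hard-core thinning [14].

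It remains to find a kernel with gain $\sqrt{\ln k/k}$ and small operator norm. Pairwise intersections do not suffice: in a projective plane they all have the same size. We build the kernel from intersections of many sampled configurations, whose contributions carry almost independent signs. The dimension enters only at the end. If the $d$ most profitable items of each configuration carry little of the profit, then we can afford to create slack in every coordinate, and rounding becomes easy.

For hardness, we let an item of a product instance know all coordinates of its configuration but one. With geometrically decreasing weights, two dimensions suffice for one item to compare its information with that of $k$ other items simultaneously.

### 1.3 Organization

Section 2 fixes notation and tools. Section 3 rounds *nice* LP solutions, and Section 4 proves the hardness result. Section 5 lists open problems. Appendix A reduces to nice solutions and completes the proofs of Theorems 1.2 and 1.3.

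## 2 Preliminaries

For fixed $d$, C-LP has a PTAS, which returns a solution of polynomial support [10, 11].

### 2.1 Kernels

Fix a solution $x$ of C-LP with value $P$ and support $\mathcal S$. Integrals and $L^2$ norms are taken with respect to the measure $\mu=x/3$. Let $\mathcal S_i=\{S\in\mathcal S:i\in S\}$ and $y_i=\mu(\mathcal S_i)\le1/3$. Then $P=3\sum_ip_iy_i$.

A *kernel* is a symmetric function $E:\mathcal S^2\to\mathbb R$, viewed as an operator on $L^2(\mu)$. We write $E_S$ for its row $E(S,\cdot)$, $E^2$ for its operator square, and $E^{\circ2}$ for its entrywise square. Its operator and Hilbert–Schmidt norms are $\|E\|_{\rm op}$ and $\|E\|_F$. Put
$$\|E\|_{\rm row}=\max_S\|E_S\|_2,\qquad N(E)=\max\{\|E\|_\infty,\|E\|_{\rm row},\|E\|_{\rm op}\},\qquad E[i]=\iint_{\mathcal S_i\times\mathcal S_i}E .$$
We often use Schur's test, $\|E\|_{\rm op}\le\max_S\int|E_S|$.

### 2.2 Probabilistic Tools

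A *Poisson sample* of intensity $\nu$ contains an independent $\mathrm{Poisson}(\nu(S))$ number of copies of each $S$. Copies count as distinct points. We use the identity $\mathbb E\prod_\omega f(\omega)=\exp\int(f-1)\,d\nu$ and the Mecke formula [13], together with the following inequalities.

* **Hypercontractivity** [15, Ch. 9]. If $Y$ is a polynomial of degree $D$ in independent uniform signs, then $\|Y\|_s\le C_{s,D}\|Y\|_1$ for all $s\ge1$.
* **Matrix Khintchine** [4]. For symmetric matrices $A_j$ and independent uniform signs $\sigma_j$, we have $\mathbb E\operatorname{tr}(\sum\sigma_jA_j)^{2q}\le(2q)^q\operatorname{tr}(\sum A_j^2)^q$.
* **Kunita's inequality** [1, Thm. 4.4.23]. Let $X$ be the integral of a predictable $\Gamma_t(S)$ against a compensated Poisson process of intensity $dt\,d\mu$ on $[0,1]\times\mathcal S$. For $q\ge2$, we have $\mathbb E|X|^q\le C_q\,\mathbb E\big[(\iint\Gamma^2)^{q/2}+\iint|\Gamma|^q\big]$.

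### 2.3 Nice Solutions

Let $k$ be larger than a sufficiently large absolute constant $k_0$, and put $\gamma=\sqrt{\ln k/k}$. Asymptotic notation refers to $k\to\infty$ and hides absolute constants, unless it carries a subscript.

**Definition 2.1.** The solution $x$ is *$k$-nice* if each $S\in\mathcal S$ has a *head* $H(S)\subseteq S$ of at most $k$ items, and the following hold.

1. $p(S)\le k^3P/m$ for all $S\in\mathcal S$.
2. The items with $\mu\{S:i\in H(S)\}\ge1/120$ have total profit at least $P/10$.

The configurations themselves may be arbitrarily large.

## 3 Approximation Algorithm for Nice Solutions

Set
$$q=10^5,\qquad\xi=k^{-1/100},\qquad L=\xi^{-1/10},\qquad\ell=\frac{\ln L}{2q},$$
and let $\mathcal H$ be the set of kernels $h$ with $\|h\|_\infty\le\xi$, $\|h\|_{\rm op}\le\xi$ and $\|h\|_{\rm row}\le\sqrt\ell$.

**Algorithm 1.**

1. Draw a Poisson sample $\Omega_1$ of intensity $\mu$. Let $r_i=p_ie^{-2y_i}$ if $\Omega_1$ leaves $i$ uncovered, and $r_i=0$ otherwise. With $\mathrm{val}(E)=\sum_ir_iE[i]$, compute
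$$G=\max\{\mathrm{val}(E):N(E)\le1\},\qquad G^*=\max\{\mathrm{val}(h):h\in\mathcal H\}.$$
2. Choose one of two modes by a fair coin. In *weak mode*, let $h=E/8$, where $E$ attains $G$. In *strong mode*, let $h$ attain $G^*$.
3. Draw a Poisson sample $\Omega_2$ of intensity $\mu$, and define the *tilt*
$$\varphi_S=e^{\int h_S}\prod_{S'\in\Omega_2}\big(1-h(S,S')\big).$$
4. In weak mode, draw a Poisson sample $\Omega_3$ of intensity $\varphi\mu$.
5. In strong mode, call $S,S'$ *adjacent* if $|h^2(S,S')|>\sqrt\xi$, and let $J$ be the indicator kernel of adjacency. Draw a Poisson *pool* of intensity $2L\mu$. Put each pool point $S$ that is adjacent to no other pool point into $\Omega_3$, independently, with probability $\hat\varphi_S/(2La_S)$. Here $\hat\varphi_S=\min\{\varphi_S,L\}$ and $a_S=\exp(-2L\int J_S)$.
6. Return all configurations in $\Omega_1,\Omega_2,\Omega_3$.

Both maximizations are semidefinite programs of polynomial size. We ignore the exponentially small errors of solving them and of sampling. We check in Section 3.2 that $a_S\ge1/2$.

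If $\Omega_2$ and $\Omega_3$ were plain samples of intensity $\mu$, the expected uncovered profit given $\Omega_1$ would be $\sum_i r_i$. The next three lemmas bound the improvement over this value.

**Lemma 3.1.** *Given $\Omega_1$, the expected uncovered profit in weak mode is at most $\sum_ir_i-G/16$.*

**Lemma 3.2.** *Given $\Omega_1$, the expected uncovered profit in strong mode is at most $\sum_ir_i-G^*+o(1)\,G+O(k^{-10})P$.*

**Lemma 3.3.** *If $x$ is $k$-nice, then $\mathbb E[G+G^*]=\Omega(\gamma P)$.*

**Lemma 3.4.** *If $x$ is $k$-nice, the output of Algorithm 1 has expected profit at least $(1-1/e+\Omega(\gamma))P$. The number $n_{\rm out}$ of returned configurations satisfies $\mathbb E(n_{\rm out}-m)_+=O_k(\sqrt m)$.*

*Proof.* We have $\sum_i(p_i-\mathbb Er_i)=\sum_ip_i(1-e^{-3y_i})\ge(1-1/e)P$. Averaging Lemmas 3.1 and 3.2 shows that the expected profit exceeds this sum by at least $\mathbb E[G+G^*]/64-O(k^{-10})P$. Now apply Lemma 3.3.

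The samples $\Omega_1$ and $\Omega_2$ have Poisson sizes of mean at most $m/3$. We show below that $\mathbb E(|\Omega_3|-m/3)_+=O_k(\sqrt m)$ in both modes. ∎

### 3.1 The Weak Mode

In this subsection and the next, $\Omega_1$ is fixed. By the definition of $G$,
$$|\mathrm{val}(E)|\le N(E)\,G\qquad\text{for every kernel }E.\tag{1}$$

Let $C=h^2$. Then $\|C\|_\infty\le\|h\|_{\rm row}^2$, $\|C\|_{\rm row}\le\|h\|_{\rm op}\|h\|_{\rm row}$ and $\|C\|_{\rm op}\le\|h\|_{\rm op}^2$. Let $Q(S,S')=e^{C(S,S')}-1$. Entrywise, $0\le Q-C\le e^{\|C\|_\infty}C^{\circ2}$. Schur's test therefore gives
$$N(Q)\le1/32\ \text{ in weak mode},\qquad N(Q)\le e^\ell\le L\ \text{ in strong mode}.\tag{2}$$

Fix an item $i$. Let $\mathbb E'$ denote expectation given that $\Omega_2$ does not cover $i$. This event has probability $e^{-y_i}\ge1/2$. Define
$$\nu_S=\int_{\mathcal S_i}h_S,\qquad u_S=e^{\nu_S},\qquad C^i(S,S')=\int_{\mathcal S_i}h_Sh_{S'},\qquad X=\int_{\mathcal S_i}(\varphi-1).$$
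The Poisson product identity gives
$$\mathbb E\varphi_S=1,\quad\mathbb E\varphi_S\varphi_{S'}=e^{C(S,S')},\quad\mathbb E'\varphi_S=u_S,\quad\mathbb E'\varphi_S\varphi_{S'}=u_Su_{S'}e^{(C-C^i)(S,S')}.\tag{3}$$
In particular,
$$\mathbb E'X\ge\int_{\mathcal S_i}\nu=h[i],\qquad\mathbb E'X^2\le2\,\mathbb EX^2=2Q[i].\tag{4}$$

*Proof of Lemma 3.1.* Item $i$ contributes $r_i\,\mathbb E'e^{-X}$ to the expected uncovered profit. Since $X\ge-1/3$, we have $e^{-X}\le1-X+X^2$. By (1), (2) and (4), the total is at most $\sum_ir_i-G/8+2G/32$. ∎

In both modes, $\int\varphi$ has mean $\mu(\mathcal S)\le m/3$ and variance $\iint Q\le N(Q)m$. This gives the required bound on $|\Omega_3|$ in weak mode.

### 3.2 The Strong Mode

Let $\Delta=\xi\ell$. Since $\|C\|_{\rm row}^2\le\xi^2\ell$, we have $\int J_S\le\Delta$ for all $S$. Consequently
$$N(J)\le1,\qquad N(J^2)\le\Delta.\tag{5}$$
Also $L^3\Delta=o(1)$, so $a_S\ge1/2$.

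Fix $i$, and define
$$z=\int_{\mathcal S_i}\hat\varphi,\qquad\hat X=z-y_i,\qquad Y=\iint_{\mathcal S_i^2}J(S,S')\varphi_S\varphi_{S'} .$$
Define $\hat Y$ as $Y$, with $\hat\varphi$ in place of $\varphi$.

**Claim 3.5.** *The expectations of $|X-\hat X|$, $|X^2-\hat X^2|$ and $|Y-\hat Y|$, and the probability that $|\hat X|>\sqrt\xi$, are all $O(k^{-20}y_i)$.*

*Proof.* We have $\mathbb E\varphi_S^q=\exp\int\big((1-h_S)^q-1+qh_S\big)\le e^{q^2\ell}=L^{q/2}$. Hence $\mathbb E(\varphi_S-\hat\varphi_S)^2\le L^{2-q/2}\le k^{-49}$. The first three bounds follow by Cauchy–Schwarz, with $k^{-23}$ in place of $k^{-20}$.

For the last bound, give the points of $\Omega_2$ uniform arrival times in $[0,1]$. Let $\varphi_S(t)$ be $e^{t\int h_S}$ times the product over the points that have arrived by time $t$. Then $X$ is the compensated Poisson integral of
$$\Gamma_t=-h\big(\varphi(t-)\mathbf 1_{\mathcal S_i}\big).$$
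Both $\|\Gamma_t\|_2$ and $\|\Gamma_t\|_\infty$ are at most $\xi\|\varphi(t-)\mathbf 1_{\mathcal S_i}\|_2$. The inequalities of Kunita and Jensen give $\mathbb E|X|^q=O(\xi^qL^{q/2}y_i)$. Apply Markov's inequality to $|X|$ and to $|X-\hat X|$, each with threshold $\sqrt\xi/2$. ∎

**Claim 3.6.** *Given $\Omega_2$ with $z\le1$, the probability that $\Omega_3$ does not cover $i$ is*
$$e^{-z}(1-\hat Y/2)+O\big(L^3\Delta\,J[i]+L^3J^2[i]\big).$$

*Proof.* For a tuple $T=(S_1,\dots,S_j)$, let $n_T$ be the number of adjacent pairs. Let $\mathrm{ex}(T)$ be the sum of the measures of the $j$ neighborhoods, minus the measure of their union. By the Mecke formula, the $j$th factorial moment measure of $\Omega_3$ has density
$$\beta(T)\prod_a\hat\varphi_{S_a},\qquad\text{where }\ \beta(T)=\mathbf 1[n_T=0]\,e^{2L\,\mathrm{ex}(T)}.$$
Since $0\le\mathrm{ex}(T)\le\min\{j\Delta,\sum_{a<b}J^2(S_a,S_b)\}$, we get
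$$|\beta(T)-(1-n_T)|\le\binom{n_T}2+2Le^j\sum_{a<b}J^2(S_a,S_b).\tag{6}$$

By inclusion–exclusion, the probability in question is $\sum_j\frac{(-1)^j}{j!}\int_{\mathcal S_i^j}\beta\prod\hat\varphi$. Replacing $\beta$ by $1-n_T$ gives exactly $e^{-z}(1-\hat Y/2)$.

Now integrate (6) against $\prod\hat\varphi$. Every neighborhood has $\hat\varphi\mu$-measure at most $L\Delta$, so the first term gives at most $j^4L\Delta\hat Y\le j^4L^3\Delta J[i]$. The second gives at most $2j^2e^jL^3J^2[i]$. Both are summable against $1/j!$. ∎

The same density with $j=2$ shows that, given $\Omega_2$, the size of $\Omega_3$ has mean $\int\hat\varphi\le\int\varphi$ and variance $O_k(m)$. This gives the required bound on $|\Omega_3|$ in strong mode.

The next claim shows that the thinning cancels the quadratic loss.

**Claim 3.7.** $\sum_ir_i\,\mathbb E'[X^2-Y]\le o(1)\,G$.

*Proof.* All integrals in this proof are over $\mathcal S_i$. Let $C_0$ be $C$ with its entries at adjacent pairs set to zero, and write $uu'$ for $u_Su_{S'}$. By (3),
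$$\mathbb E'[X^2-Y]=\Big(\int(u-1)\Big)^2+\iint(1-J)\,uu'\,(e^{C-C^i}-1)-\iint J\,uu' .$$
Use $e^t-1\le t+t^2$ for $|t|\le1$, together with $|C^i|\le\xi^2$. The expression is then at most
$$\Big(\int(u-1)\Big)^2-\iint uu'C^i+\iint uu'C_0+O\Big(C_0^{\circ2}[i]+\iint(C^i)^{\circ2}\Big).\tag{7}$$

Put $Z=h^{\circ2}[i]$, and note that $\int\nu^2\le Z$ and $|\nu|\le\xi$. We bound the terms of (7) as follows.

* By Cauchy–Schwarz, $\iint uu'C^i\ge y_i^{-1}(\int u\nu)^2\ge3(\int u\nu)^2$. Since $|u-1-u\nu|\le\nu^2$, we also have $(\int(u-1))^2\le2(\int u\nu)^2+2\xi^2Z$. So the first two terms sum to at most $2\xi^2Z$.
* Since $|uu'-1|=O(|\nu_S|+|\nu_{S'}|)$, the third term is $C_0[i]+O(\sqrt\xi\,Z+\xi^{-1/2}C_0^{\circ2}[i])$.
* If $h_i$ is the restriction of $h$ to $\mathcal S_i^2$, then $\iint(C^i)^{\circ2}=\|h_i^2\|_F^2\le\xi^2Z$.

Schur's test gives $N(h^{\circ2})\le\ell$, $N(C_0^{\circ2})\le\xi$ and $\|C-C_0\|_{\rm op}\le\xi^{3/2}\ell$. The last bound implies $N(C_0)\le\sqrt\xi$. Multiply (7) by $r_i$, sum over $i$, and apply (1). The result is $O(\sqrt\xi\,\ell)\,G$. ∎

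*Proof of Lemma 3.2.* When $|\hat X|\le\sqrt\xi$, we have $z\le1$ and
$$e^{-z}(1-\hat Y/2)=e^{-y_i}\Big(1-\hat X+\tfrac12(\hat X^2-\hat Y)+O\big(\sqrt\xi(\hat X^2+\hat Y)\big)\Big).$$
On the complementary event, all these terms are $O(L^2)$. By Claims 3.5 and 3.6 and by (4), item $i$ contributes at most $r_i$ times
$$1-h[i]+\tfrac12\mathbb E'[X^2-Y]+O\Big(\sqrt\xi\,Q[i]+(\sqrt\xi L^2+L^3\Delta)J[i]+L^3J^2[i]+k^{-10}y_i\Big).$$
Sum over $i$, using (1), (2), (5) and Claim 3.7. ∎

### 3.3 Existence of a Good Kernel

We now prove Lemma 3.3. Let
$$K_{ij}=\mu\{S:i,j\in H(S)\},\qquad\tau_i=\sum_jK_{ij}^2 .$$
Call an item *good* if it is counted in part 2 of Definition 2.1.

The kernel $E(S,S')=|H(S)\cap H(S')|/k$ satisfies $N(E)\le1$ and $E[i]\ge\tau_i/k$. If the good items with $\tau_i>k^{0.6}$ have profit at least $P/20$, then $\mathbb EG=\Omega(k^{-0.4}P)$ and we are done. Otherwise, delete from the heads all items with $\tau_i>k^{0.6}$. From now on every item in a head has $\tau_i\le k^{0.6}$, and the good items have profit at least $P/20$.

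**Stable families.** Let $\varepsilon=10^{-3}$ and $M=4(4q)^{1/\varepsilon}$. For a nonempty indexed family $T$ of configurations, put $I(T)=\bigcap_{S\in T}H(S)$. Call $T$ *stable* if
$$|I(T')|\le k^\varepsilon|I(T)|\qquad\text{for all }T'\subseteq T\text{ with }|T'|\ge|T|/(4q).$$

Any $M$ configurations whose heads share an item contain a stable subfamily of size at least 4. Indeed, pass repeatedly to a subfamily violating the condition. Each step multiplies $|I(T)|\in[1,k]$ by more than $k^\varepsilon$, so there are at most $1/\varepsilon$ steps.

Apply this to independent draws from $\mu$ conditioned on $i\in H(S)$. By exchangeability, each good item $i$ has a number $D\in[2,M-2]$ such that $D+2$ such draws are stable with probability at least $2^{-M}$. Fix one value of $D$ that works for a set $I^*$ of good items with $p(I^*)=\Omega(P)$.

**The random kernel.** Generate $\Omega_1$ by drawing a Poisson sample $\Omega$ of intensity $2\mu$, giving its points independent uniform signs $\sigma_\omega$, and keeping those with sign $-1$. Let $\Omega(i)$ be the set of points of $\Omega$ that contain $i$, and let $n_i=|\Omega(i)|$. The indicator that $\Omega_1$ leaves $i$ uncovered is
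$$2^{-n_i}\sum_{B\subseteq\Omega(i)}\sigma_B,\qquad\text{where }\sigma_B=\prod_{\omega\in B}\sigma_\omega.\tag{8}$$

For a $D$-element set $B\subseteq\Omega$, define a $0/1$ kernel $f_B$. We set $f_B(S,S')=1$ exactly when the family $T$ of $D+2$ members consisting of $B$, $S$ and $S'$ satisfies:

* (a) $T$ is stable, and any two of its members share at most $k^{0.8}$ head items;
* (b) some $j\in I(T)$ has $n_j\le M$;
* (c) every $j\in I(B)$ has $n_j\le\ln k$.

Let $R_B=\{S:f_B(S,\cdot)\ne0\}$. Call $B$ *active* if $R_B\neq\emptyset$. Two distinct active sets are *close* if they share at least $D/(2q)$ points. Define
$$g=\frac1{\sqrt{2^Mk}}\sum_B\sigma_Bf_B,\qquad W=\mathbb E_\sigma\,g^2=\frac1{2^Mk}\sum_Bf_B^2 .$$
The kernels $f_B$ and $W$ depend on $\Omega$ but not on the signs.

**Claim 3.8.** *For every $\Omega$ and all $S,S'\in\mathcal S$:*

1. *$\mu(R_B)\le k^\varepsilon$ for every $B$.*
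2. *At most $2^Mk$ sets $B$ have $S\in R_B$. At most $2^Mk^{0.8}$ of them contain a given point of $\Omega$, and at most $2^Mk^{0.8}$ have $f_B(S,S')=1$. Moreover, $W(S,S)\le1$.*
3. *A set $B_0\subseteq\Omega$ with $|B_0|\ge D/(2q)$ lies in at most $k^{2\varepsilon}$ active sets. Hence an active set is close to at most $k^{3\varepsilon}-1$ others.*
4. *$\sum\mu(R_B\cap R_{B'})\le k^{1.8+3\varepsilon}$, where the sum is over all $B,B'$ with $S\in R_B\cap R_{B'}$. Moreover, $\|W_S\|_2\le k^{-0.09}$.*

*Proof.* By (c), an item lies in $I(B)$ for at most $(\ln k)^D\le k^\varepsilon$ active sets $B$. By stability,
$$\mathbf 1[S\in R_B]\le k^\varepsilon\,|H(S)\cap I(B)|/|I(B)|.\tag{9}$$
Integrating (9) gives part 1.

For part 2, use the item $j$ from (b). It lies in $H(S)$, and it leaves at most $2^M$ choices for $B\subseteq\Omega(j)$ and a set of measure at most 1 for $S'$. If $S'$ or a point of $B$ is prescribed, then (a) leaves at most $k^{0.8}$ choices for $j$.

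For part 3, every active $B\supseteq B_0$ has $I(B)\subseteq I(B_0)$. By stability, $|I(B)|\ge k^{-\varepsilon}|I(B_0)|$. Now count incidences between these sets $B$ and the items of $I(B_0)$.

For part 4, (9) bounds $\mu(R_B\cap R_{B'})$ by $k^{2\varepsilon}$ times the average of $K_{ij}$ over $I(B)\times I(B')$. Thus $\sum_{B'}\mu(R_B\cap R_{B'})^2\le k^{0.6+5\varepsilon}$ for each $B$. Part 2 and Cauchy–Schwarz give the first bound. Finally, $W(S,S')\le k^{\varepsilon-1}|\{B:S,S'\in R_B\}|$, so $\|W_S\|_2^2\le k^{2\varepsilon-2}k^{1.8+3\varepsilon}\le k^{-0.18}$. ∎

Let $\Pi$ be the spectral projection of $W$ onto the eigenvalues above $k^{-0.06}$. Put $F=\mathrm{Id}-\Pi$ and $g'=FgF$. We have $\Pi\preceq k^{0.12}W^2$ and $\Pi W\Pi\preceq k^{0.06}W^2$. Comparing diagonal entries gives
$$\|\Pi_S\|_2\le k^{-0.03},\qquad\mathbb E_\sigma\|g\Pi_S\|_2^2=(\Pi W\Pi)(S,S)\le k^{-0.12}.\tag{10}$$

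**Claim 3.9.** $\mathbb E\,\mathrm{val}(g')=\Omega(P/\sqrt k)$.

*Proof.* By (8),
$$\mathbb E_\sigma\,\mathrm{val}(g')=\frac1{\sqrt{2^Mk}}\sum_ip_ie^{-2y_i}2^{-n_i}\sum_{B\subseteq\Omega(i),\,|B|=D}(Ff_BF)[i].$$
We have $\|f_B\|_{\rm op}\le k^\varepsilon$, and $\|\Pi\mathbf 1_{\mathcal S_i}\|_2\le k^{-0.03}y_i$ by (10). So replacing $Ff_BF$ by $f_B$ changes the expression by $o(P/\sqrt k)$. After this replacement all terms are nonnegative.

Fix $i\in I^*$. With probability $\Omega(1)$, the set $B=\Omega(i)$ has exactly $D$ points, all having $i$ in their heads. Condition on this event, and draw $S,S'$ from $\mu$ conditioned on having $i$ in the head. Then $T$ consists of $D+2$ independent draws, so it is stable with probability at least $2^{-M}$.

Two draws share $O(\tau_i)=O(k^{0.6})$ head items in expectation, so the rest of (a) fails with probability $o(1)$. Condition (b) holds with $j=i$. Condition (c) fails with probability $o(1)$, by a Poisson tail bound and a union bound over at most $k$ items. Hence the conditional expectation of $f_B[i]$ is $\Omega(1)$. Summing over $I^*$ proves the claim. ∎

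Next we show that $g'$ almost satisfies the constraints of $\mathcal H$ after scaling. Let $\lambda=k^{-0.02}$. Let $g_1$ be $g'$ with all eigenvalues of absolute value above $\lambda$ set to zero, and define
$$\mathrm{err}=\|g'-g_1\|_F^2+\big\|g'\,\mathbf 1[|g'|>\lambda]\big\|_F^2+\int\|g'_S\|_2^2\,\mathbf 1[\|g'_S\|_2>2]\,d\mu(S).$$

**Claim 3.10.** $\mathbb E_\sigma\,\mathrm{err}=O(k^{-40}m)$ *for every $\Omega$.*

*Proof.* Note that $\mathbb E_\sigma\|g'\|_F^2\le\operatorname{tr}W\le m$.

*Eigenvalues.* Color the active sets with at most $k^{3\varepsilon}$ colors so that close sets get different colors. Among at most $2q$ sets of one color, each has a point that lies in none of the others. Hence the signs $\sigma_B$ of one color are $2q$-wise independent.

Apply the matrix Khintchine inequality to each color, using $\sum_B(Ff_BF)^2\preceq2^Mk\,FWF$ and $\|FWF\|_{\rm op}\le k^{-0.06}$. Minkowski's inequality then gives
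$$\mathbb E_\sigma\operatorname{tr}(g')^{2q}\le(2q)^qk^{6\varepsilon q}k^{-0.06(q-1)}m .$$
The first term of err is at most $\lambda^{2-2q}\operatorname{tr}(g')^{2q}$, whose expectation is therefore at most $k^{-40}m$.

*Entries.* We have
$$g'(S,S')=g(S,S')-\langle\Pi_S,g_{S'}\rangle-\langle g_S,\Pi_{S'}\rangle+\langle\Pi_S,g\Pi_{S'}\rangle .$$
By Claim 3.8(2) and (10), this polynomial in the signs has $L^2$ norm at most $4k^{-0.03}$. Hypercontractivity bounds the expectation of the second term of err by $k^{-40}\mathbb E_\sigma\|g'\|_F^2$.

*Rows.* Write
$$\|g_S\|_2^2=W(S,S)+\sum_{B\ne B'}\alpha_{B,B'}\,\sigma_{B\triangle B'},\qquad\alpha_{B,B'}=\frac{\langle f_B(S,\cdot),f_{B'}(S,\cdot)\rangle}{2^Mk}\in\Big[0,\frac{k^\varepsilon}{2^Mk}\Big].$$
We bound the variance separately for the two kinds of pairs. In each case, the sum of squared Fourier coefficients is at most their maximum times their sum.

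* For pairs that are not close, Claim 3.8(4) gives $\sum\alpha\le k^{0.8+3\varepsilon}$. At most $k^{3\varepsilon}$ such pairs have a given symmetric difference, by Claim 3.8(3) applied to $B\setminus B'$. These pairs contribute at most $k^{-0.2+7\varepsilon}$.
* For close pairs, $\sum\alpha\le k^{4\varepsilon}$. Fix a point of a given symmetric difference. One member of the pair contains it and determines the other, so Claim 3.8(2) leaves at most $2^{M+1}k^{0.8}$ pairs. These pairs contribute at most $2k^{-0.2+5\varepsilon}$.

Thus $\|g_S\|_2^2$ has mean at most 1 and variance at most $k^{-0.18}$. By hypercontractivity and (10), we have $\|g_S\|_2^2\le2$ and $\|g\Pi_S\|_2\le1/2$ except with probability $k^{-100}$. Since $\|g'_S\|_2\le\|g_S\|_2+\|g\Pi_S\|_2$, Cauchy–Schwarz bounds the third term of err. ∎

*Proof of Lemma 3.3.* Let $\rho=g_1\mathbf 1[|g_1|>2\lambda]$. Entrywise,
$$|\rho|\le2|g'-g_1|+2|g'|\mathbf 1[|g'|>\lambda],$$
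so $\|\rho\|_F^2=O(\mathrm{err})$. Call $S$ *bad* if $\|(g_1)_S\|_2>4$ or $\int|\rho_S|>\lambda$.

The rows of $g_1$ with norm above 4 contribute $O(\mathrm{err})$ to $\|g_1\|_F^2$, by the same inequality applied to row norms. Every other bad row has $\|\rho_S\|_2^2>2\lambda^2$, so these rows have total measure $O(\mathrm{err}/\lambda^2)$.

Let $g''$ be $g_1-\rho$ with all bad rows and columns set to zero. Then $\|g'-g''\|_F^2=O(\mathrm{err}/\lambda^2)$. Using Schur's test for the restriction of $\rho$, we also get
$$\|g''\|_\infty\le2\lambda,\qquad\|g''\|_{\rm op}\le2\lambda,\qquad\|g''\|_{\rm row}\le4 .$$
Therefore $\sqrt\ell\,g''/4\in\mathcal H$.

Finally, $\mathrm{val}$ is the inner product with the positive semidefinite kernel $b(S,S')=\sum_{i\in S\cap S'}r_i$. Its trace is at most $P$. Its operator norm is at most $k^3P/m$, by Schur's test and Definition 2.1. So $\|b\|_F^2\le k^3P^2/m$, and Claim 3.10 gives
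$$\mathbb E|\mathrm{val}(g')-\mathrm{val}(g'')|=O(k^{-10}P).$$
By Claim 3.9, $\mathbb EG^*=\Omega(\sqrt{\ell/k}\,P)=\Omega(\gamma P)$. ∎

## 4 Hardness of Approximation

Parameters in this section are independent of those in Section 3. Let $\psi(s)=1-2/e+s/e$, the tangent to $1-e^{-s}$ at $s=1$.

A *$(k,R)$-system* consists of a universe divided into $k$ *slots* of $n$ elements each, and an indexed family $Z$ of $Rn$ sets. Each set has exactly one element in each slot, and each element lies in exactly $R$ sets. The system is *resolvable* if $Z$ can be partitioned into $R$ exact covers. It is *$\eta$-sound* if, for every $s\geq0$, any $sn$ sets cover at most a $\psi(s)+\eta$ fraction of the universe.

**Lemma 4.1.** *Let $1/\varepsilon\ge2$ be an integer. For some $R$ and some $k=O(\varepsilon^{-2}\ln(1/\varepsilon))$, it is NP-hard under randomized reductions to distinguish resolvable $(k,R)$-systems from $6\varepsilon$-sound ones.*

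**Lemma 4.2.** *A $(k,R)$-system can be transformed in polynomial time into a unit-profit instance of $(60k)$VMK in which C-LP covers all items. If the system is resolvable, all items can be packed. If it is $\eta$-sound, at most a $1-1/e+\eta$ fraction can be packed.*

*Proof of Theorem 1.1.* For large $d$, take $\varepsilon=\Theta(\sqrt{\ln d/d})$ such that $60k\le d$. Apply the two lemmas, and pad the weights with zeros. For the remaining values of $d$, increasing $c_1$ makes the statement vacuous. ∎

### 4.1 Resolvable Covering Instances

*Proof of Lemma 4.1.* It is NP-hard to distinguish 3-colorable 5-regular graphs from 5-regular graphs in which every 3-coloring leaves a constant fraction of the edges monochromatic [8].

Given such a graph, let $U$ be the set of $t$-tuples of vertices and $V$ the set of $t$-tuples of edges. Write $u\sim v$ if $u$ and $v$ are incident in every coordinate. The labels of $u$ are the $3^t$ colorings of its coordinates. The labels of $v$ are the $R=6^t$ coordinatewise proper colorings of its edges. Let $\pi_{vu}$ restrict a label of $v$ to $u$.

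By parallel repetition [16], there is $t=O(\ln(1/\varepsilon))$ such that, in the NO case, no labeling agrees on more than an $\varepsilon^7$ fraction of the pairs $u\sim v$.

*The base system.* Let $r=1/\varepsilon$. The elements are the tuples $(u,v_1,\dots,v_r,f)$, where each $v_j\sim u$ and $f$ maps the labels of $u$ to $\{1,\dots,r\}$. For each $v\in V$ and each label $a$ of $v$, there is a set $(v,a)$. It contains such an element if $v=v_j$ and $f(\pi_{vu}(a))=j$ for some $j$.

Each element lies in $3^t2^t=R$ sets. All sets have the same constant size $M$, and the number of elements is $n=|V|M$.

In the YES case, a proper coloring labels $V$, and the resulting sets form an exact cover. Permuting the three colors independently in each coordinate gives $R$ exact covers. Each set occurs in exactly one of them, because $S_3$ acts simply transitively on the proper colorings of an edge.

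In the NO case, consider $s|V|$ sets, and let $A_v$ be the list of labels they use at $v$. We claim that they cover at most a $\psi(s)+5\varepsilon$ fraction of the elements. Since $\psi(2)=1$, we may assume $s\le2$.

Choose $(u,v_1,\dots,v_r)$ at random. Some list $A_{v_j}$ has more than $\varepsilon^{-2}$ labels with probability at most $2\varepsilon$. For $j\ne j'$, the lists at $v_j$ and $v_{j'}$ are both within this bound and have intersecting projections with probability at most $\varepsilon^3$. Otherwise, we could label each $v$ randomly from its list, and each $u$ randomly from the projected list of a random neighbor, and get agreement above $\varepsilon^7$.

So, except with probability $3\varepsilon$, the $r$ projected lists are disjoint. In that case a random $f$ gives an uncovered element with probability at least $(1-\varepsilon)^{\sum_j|A_{v_j}|}$. By Jensen's inequality, the uncovered fraction is at least $(1-\varepsilon)^{s/\varepsilon}-3\varepsilon\ge e^{-s}-5\varepsilon$. This proves the claim.

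*Sparsification.* Let $k=\lceil16\varepsilon^{-2}\ln(eR)\rceil$. Each of the $k$ slots is a copy of the base universe. Replace each base set by $M$ copies. In each slot, distribute the $M$ elements of the base set among its copies by an independent uniformly random bijection. The result is a $(k,R)$-system, and it is resolvable in the YES case.

In the NO case, fix $sn$ of the new sets, with $s\le2$. Consider the random family that includes each base set independently, with probability equal to the fraction of its copies that were fixed. This family has the same expected covered fraction as the fixed sets. Since $\psi$ is affine, that expectation is at most $\psi(s)+5\varepsilon$.

Expose the at most $2kn$ elements assigned to the fixed sets one at a time. Each exposure changes the conditional expectation of the coverage by at most 1. By Azuma's inequality, the coverage exceeds its mean by $\varepsilon kn$ with probability at most $\exp(-\varepsilon^2kn/4)\le(eR)^{-4n}$. There are at most $(eR)^{2n}$ choices of the fixed sets. Hence the system is $6\varepsilon$-sound with probability $1-e^{-\Omega(n)}$. ∎

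**Remark 4.3.** For larger constant $k$, the reduction can be made deterministic. Color the base sets with $Q=O_\varepsilon(1)$ colors so that intersecting sets get different colors. Index the slots by $\kappa\in\mathbb Z_M^Q$. In slot $\kappa$, use a fixed bijection shifted cyclically by $\kappa_c$ for each base set of color $c$. The covered fraction then equals the expectation above exactly. Thus, unless $\mathrm P=\mathrm{NP}$, no constant ratio above $1-1/e$ is achievable deterministically for all fixed $d$.

### 4.2 Embedding a Product

*Proof of Lemma 4.2.* For $z\in Z^6$, let $z_{-c}$ denote $z$ without coordinate $c$. The items are the triples $(c,\omega,z_{-c})$, where $c\in\{1,\dots,6\}$ is the *color*, $\omega$ is an element, and $z_{-c}\in Z^5$. There are $m=|Z|^6/R$ bins, and hence $6km$ items. For $z\in Z^6$, define
$$S(z)=\{(c,\omega,z_{-c}):1\le c\le6,\ \omega\in z_c\}.$$

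*Weights.* For each ordered pair $c\ne c'$ of colors and each slot $\kappa$, create two dimensions. This gives $60k$ dimensions in total.

A *signature* for $(c,c',\kappa)$ consists of an element of slot $\kappa$ and one set for each of the four other colors. Number the signatures $1,\dots,\Lambda$, and put $\theta=1/(4k)$. The weights in the two dimensions are as follows.

* An item $(c,\omega,z_{-c})$ with $\omega$ in slot $\kappa$ is a *checker*. Its signature $\lambda$ consists of $\omega$ and its four sets outside $c,c'$. Its weight is $(1-k\theta^\lambda,\ 1-k\theta^{\Lambda+1-\lambda})$.
* An item $(c',\omega',z'_{-c'})$ has the signature $\lambda$ consisting of the slot-$\kappa$ element of $z'_c$ and its four sets outside $c,c'$. Its weight is $(\theta^\lambda,\ \theta^{\Lambda+1-\lambda})$.
* Every other item has weight $(0,0)$.

All weights have polynomial bit length. Two checkers do not fit together. A checker does not fit with any color-$c'$ item of a different signature, but it fits with $k$ such items of its own signature. It follows that every $S(z)$ is a configuration. Setting $x_{S(z)}=1/R$ for all $z$ covers every item in C-LP.

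*Structure of configurations.* A configuration has at most one item for each color and slot. If it uses at most two colors, it therefore has at most $2k$ items.

Suppose that it uses at least three colors. Any two of its items of different colors agree on all sets that both specify. Two items of the same color also agree on each set that they specify, as we see by comparing both with an item of a third color. So all its items are consistent with a single $z\in Z^6$. Comparing an item $(c,\omega,z_{-c})$ with any item of another color gives $\omega\in z_c$. Hence the configuration is contained in $S(z)$.

*Completeness.* Let $\chi:Z\to\mathbb Z_R$ be a partition into exact covers. Take the $m$ configurations $S(z)$ with $\sum_c\chi(z_c)=0$. For each fixed $c$ and $z_{-c}$, the selected sets $z_c$ form an exact cover. So all items are packed.

*Soundness.* Suppose that $\tau m$ bins use at most two colors. They contain at most a $\tau/3$ fraction of the items. The other bins lie inside sets $S(z)$, with $z$ ranging over a family $\mathcal Z$ of size at most $(1-\tau)m$.

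For fixed $c$ and $z_{-c}$, let $sn$ be the number of sets $z_c$ with $z\in\mathcal Z$. These bins pack at most a $\psi(s)+\eta$ fraction of the items $(c,\cdot,z_{-c})$. The average of $s$ is at most $1-\tau$. The packed fraction is therefore at most
$$\psi(1-\tau)+\eta+\frac\tau3=1-\frac1e+\eta-\tau\Big(\frac1e-\frac13\Big)\le1-\frac1e+\eta.\qquad∎$$

## 5 Concluding Remarks

We determined the optimal advantage over $1-1/e$ for $d$VMK up to a constant factor. The leading constant remains open, as does the exact threshold in any particular dimension $d\ge2$. Our rounding uses the fact that bins are interchangeable, and it would be interesting to obtain the same advantage for bins of different capacities. Our hard instances use exponentially small weights, so the threshold for polynomially bounded numbers is also open.

## References

[1] D. Applebaum. *Lévy Processes and Stochastic Calculus*, 2nd ed. Cambridge University Press, 2009.

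[2] N. Bansal, A. Caprara, M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. *SIAM J. Comput.*, 2010.

[3] B. Barak et al. Beating the random assignment on constraint satisfaction problems of bounded degree. *APPROX*, 2015.

[4] A. Buchholz. Optimal constants in Khintchine type inequalities for fermions, Rademachers and $q$-Gaussian operators. *Bull. Pol. Acad. Sci. Math.*, 2005.

[5] C. Chekuri, S. Khanna. A polynomial time approximation scheme for the multiple knapsack problem. *SIAM J. Comput.*, 2005.

[6] T. Cohen, A. Kulik, H. Shachnai. Improved approximation for two-dimensional vector multiple knapsack. arXiv:2307.02137, 2023.

[7] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM*, 1998.

[8] U. Feige, M. Halldórsson, G. Kortsarz, A. Srinivasan. Approximating the domatic number. *SIAM J. Comput.*, 2002.

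[9] U. Feige, J. Vondrák. Approximation algorithms for allocation problems: improving the factor of $1-1/e$. *FOCS*, 2006.

[10] L. Fleischer, M. Goemans, V. Mirrokni, M. Sviridenko. Tight approximation algorithms for maximum separable assignment problems. *Math. Oper. Res.*, 2011.

[11] A. Frieze, M. Clarke. Approximation algorithms for the $m$-dimensional 0-1 knapsack problem. *European J. Oper. Res.*, 1984.

[12] A. Kulik, M. Mnich, H. Shachnai. Improved approximations for vector bin packing via iterative randomized rounding. *FOCS*, 2023.

[13] G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[14] B. Matérn. *Spatial Variation*, 2nd ed. Springer, 1986.

[15] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[16] R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.

[17] S. Sandeep. Almost optimal inapproximability of multidimensional packing problems. *FOCS*, 2021.

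[18] H. Shachnai, T. Tamir. Approximation schemes for generalized two-dimensional vector packing with application to data placement. *J. Discrete Algorithms*, 2012.

[19] J. Shearer. A note on bipartite subgraphs of triangle-free graphs. *Random Structures Algorithms*, 1992.

[20] L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. *STOC*, 2001.

## A A Reduction to Nice Solutions

Put $k=\max\{d,k_0\}$, and let $H(S)$ consist of the $k$ most profitable items of $S$, or of all of $S$ if it is smaller. We first treat solutions whose heads carry little profit, using standard rounding with slack.

**Lemma A.1.** *Suppose that $\sum_Sx_Sp(H(S))\le P/4$ and that $m$ is sufficiently large in terms of $d$. Then a solution of expected profit at least $0.7P$ can be found in polynomial time.*

*Proof.* Let $\delta=1/(200d)$. Consider a configuration $S$ and a dimension in which its load exceeds $1-\delta$. Order the items of positive weight in that dimension by increasing ratio of profit to weight. Remove the shortest prefix of weight at least $\delta$. Apart from its last item, this prefix has profit at most $2\delta p(S)$.

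Over all dimensions we remove profit at most $p(H(S))+2d\delta\,p(S)$. This leaves an LP solution of value at least $0.74P$ in which all loads are at most $1-\delta$.

Let $\theta=\delta^2/(1600d)$. An item is *large* if some coordinate of its weight exceeds $\theta$, and *small* otherwise. A configuration has at most $d/\theta$ large items. Round their weights up to multiples of $\delta\theta/(4d)$. Round the total weight of its small items up to multiples of $\delta/4$, and call this vector its *allowance*.

The rounded large weights and the allowance form the *pattern* of the configuration. There are $O_d(1)$ patterns, each of total weight at most $1-\delta/2$ in every dimension. If pattern $t$ has LP mass $x(t)$, open $\lceil x(t)\rceil$ bins with this pattern.

The LP solution gives a fractional matching of the large items to the places reserved for them. A maximum-profit bipartite matching therefore recovers at least their LP profit.

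Assign the small items independently. Item $i$ goes to a given bin of pattern $t$ with probability equal to its LP coverage by that pattern, divided by $\lceil x(t)\rceil$. If the small items of a bin exceed its allowance by more than $\delta/2$ in some dimension, discard them. In each dimension, their load has mean at most the allowance and variance at most $\theta$. By Chebyshev's inequality, an assigned item is discarded with probability at most $16d\theta/\delta^2=0.01$.

Finally, keep the $m$ most profitable of the $m+O_d(1)$ bins. ∎

**Lemma A.2.** *Suppose that $m$ is sufficiently large in terms of $d$. Any solution of C-LP of value $P\ge\mathrm{OPT}/2$ can be rounded in polynomial time to a solution of expected profit at least $(1-1/e+\Omega(\gamma))P$.*

*Proof.* Given $n'>m$ configurations, make them disjoint and keep the $m$ most profitable. This loses at most $\mathrm{OPT}\cdot(n'-m)/m$. It therefore suffices to produce a random collection of the desired expected profit with $\mathbb E(n'-m)_+=o(\gamma m)$.

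First suppose that part 1 of Definition 2.1 holds. Let $Y_i=\sum_{S\ni i}x_S$. There are three cases.

1. The heads contribute at most $P/4$. Apply Lemma A.1.
2. The items with $Y_i\le1/2$ contribute at least $P/10$. Draw a Poisson sample of intensity $x$. Since $1-e^{-Y}\ge0.78Y$ for $Y\le1/2$, its expected profit is at least $(1-1/e+0.01)P$.
3. Otherwise, the items with $Y_i>1/2$ contribute at least $0.15P$ through heads. Among them, those whose $x$-coverage by heads is below $1/40$ contribute at most $P/20$ through heads. The rest have total profit at least $P/10$. So $x$ is $k$-nice, and Lemma 3.4 applies.

In all three cases we obtain at least $(1-1/e+c\gamma)P$ for an absolute constant $c>0$.

In general, call $S$ *rich* if $p(S)>k^2P/m$. Rich configurations have total LP mass at most $m/k^2$. If they contribute at most $c\gamma P/2$, delete them. Part 1 of Definition 2.1 then holds for the new solution, and the argument above applies.

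Otherwise, draw a Poisson sample of intensity $x$ with the rich intensities doubled. An item whose coverage by rich configurations is $Y_i'$ is covered with probability
$$1-e^{-Y_i-Y_i'}\ge(1-1/e)Y_i+Y_i'/5 .$$
The expected profit is thus at least $(1-1/e+c\gamma/10)P$. The expected excess number of configurations is at most $m/k^2+O(\sqrt m)$. ∎

*Proof of Theorem 1.2.* If $m$ is bounded in terms of $d$, create one copy of each item for each bin, as in [6]. The result is an instance of $md$-dimensional multiple-choice knapsack, which has a PTAS [18]. Otherwise, compute a $(1-1/k)$-approximate solution of C-LP and apply Lemma A.2. In both cases the ratio is $1-1/e+\Omega(\gamma)$, and $\gamma=\Omega(\sqrt{\ln d/d})$. ∎

*Proof of Theorem 1.3.* For the lower bound, apply Lemma A.2 to an optimal solution of C-LP. For the upper bound, apply the construction of Section 4 to a disjoint union of many copies of $K_6$. This graph is 5-regular, and every 3-coloring leaves at least a fifth of its edges monochromatic. For large $d$ we obtain instances with arbitrarily large $m$ in which C-LP covers all items, while any packing covers at most a $1-1/e+O(\sqrt{\ln d/d})$ fraction. For bounded $d$ the upper bound is trivial. ∎
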